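\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\title{Noncommutative Multiverses, Pulsations and\\ the Locking of Expansion Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamboa, Loewe and M\'endez proposed that causally disconnected universes interact because their momenta do not commute, and concluded that the effect is a harmonic pulsation too slow to be observed. Later work replaced their tensionless branes by Friedmann universes and studied two of them, numerically and perturbatively. In this paper we treat any number $N$ of universes without approximations. In the first part we obtain the partition function of the brane model for all $N$. In the second part we classify the inflating solutions of the nonlinear Friedmann model on an arbitrary connected network, with spatial curvature, dust and cosmological constants $\Lambda_i$ of either sign. For generic parameters we prove that, in a solution without a crunch, either all the universes inflate or none does. For almost every inflating solution the Hubble rates obey $3H_i^2\to\max_j 4^{-d(i,j)}\Lambda_j$, where $d$ is the distance in the network. We give a necessary and sufficient condition for this to happen on a non-empty open set of initial data. The limit does not contain the noncommutativity parameter. The pulsation survives as a damped mode whose frequency does not contain it either: it equals $\sqrt3\,H_i/2$ in a universe with $\Lambda_i=0$.
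\end{abstract}

\section{Introduction}

\subsection{Motivation and Previous Results}

Whether other universes can affect the expansion of ours is an old question \cite{linde}. A simple mechanism was put forward by Gamboa, Loewe and M\'endez \cite{glm} (see also \cite{glm2}). They describe each universe as a tensionless $p$-brane in $D$ dimensions and postulate, for $N<D$ branes,
\begin{equation}
[p^i_\mu,p^j_\nu]={\rm i}B\,\delta_{\mu\nu}\,\epsilon^{ij},\qquad \epsilon^{ij}={\rm sgn}(i-j). \label{glm}
\end{equation}

Treating the interaction in pairs, they find a partition function that is the $N$-th power of one oscillator factor, as in an Einstein solid. The universes pulsate with a frequency proportional to $B$, estimated as $10^{-63}\,{\rm s}^{-1}$, and the interaction appears to be undetectable.

Gravity was incorporated by Falomir, Gamboa, M\'endez and Gondolo \cite{fgmg}, who imposed the same kind of bracket on two Friedmann universes. They showed numerically, and to first order in the coupling, that a universe with a negligible cosmological constant can be driven to inflate by its partner. They also pointed out that their expansion fails at late times. Matter was added, again for two universes, in \cite{mm,mm2}. A different bracket, which makes the equations linear, was solved for two universes in \cite{hall,bico}.

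To our knowledge the late-time behaviour of the nonlinear model has not been determined, even for $N=2$. We determine it here for every $N$.

Related effects occur in other frameworks. A harmonic coupling between third-quantized universes shifts their vacuum energies \cite{abbr}, and the generation of exponential hierarchies along a chain is the idea behind clockwork models \cite{clock}. In the clockwork cosmology of \cite{wsa}, however, the de Sitter vacua have one Hubble parameter common to all the metrics.

\subsection{Technicalities and deformed brackets}

Let us take the model of \cite{fgmg} with $N\ge2$ scale factors $a_i>0$. There is a single lapse, which we set to one, and
\begin{equation}
{\cal H}=\sum_i\left[\frac{G\pi_i^2}{2a_i}+\frac1{2G}\Big(k_ia_i-\frac{\Lambda_i}{3}a_i^3\Big)\right],
\end{equation}
\begin{equation}
\{a_i,a_j\}=0,\qquad \{a_i,\pi_j\}=\delta_{ij},\qquad \{\pi_i,\pi_j\}=\frac{\kappa_{ij}}{G}. \label{bracket}
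\end{equation}

The curvatures $k_i$ and the cosmological constants $\Lambda_i$ are real numbers, and $\kappa$ is a constant antisymmetric matrix. We call $i$ and $j$ neighbours, $i\sim j$, if $\kappa_{ij}\ne0$. The resulting network is assumed to be connected, and $d(i,j)$ is the least number of links joining $i$ to $j$. The commutator (\ref{glm}) corresponds to $\kappa_{ij}=GB\epsilon^{ij}$.

The equations of motion are
\begin{equation}
2a_i\ddot a_i+\dot a_i^2=\Lambda_ia_i^2-k_i+2\dot F_i,\qquad F_i=\sum_j\kappa_{ij}a_j, \label{eom}
\end{equation}
together with the constraint
\begin{equation}
\sum_iE_i={\cal M},\qquad E_i=a_i\dot a_i^2+k_ia_i-\frac{\Lambda_i}{3}a_i^3 . \label{con}
\end{equation}
The constant ${\cal M}$, which vanishes in \cite{fgmg}, allows for dust.

We write
\[
H_i=\frac{\dot a_i}{a_i},\qquad \lambda_i=\limsup_{t\to\infty}\frac{\ln a_i}{t}.
\]
A solution is \emph{immortal} if it exists, with all $a_i>0$, for all $t\ge0$. It is \emph{inflating} if it is immortal and $\lambda_i>0$ for at least one $i$. We say that a universe \emph{has rate} $\gamma>0$ if $H_i=\gamma+O(e^{-\delta t})$ for some $\delta>0$. In that case
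\begin{equation}
a_i=A_ie^{\gamma t}\big(1+O(e^{-\delta t})\big),\qquad A_i>0 .
\end{equation}
``Almost every'' solution refers to Lebesgue measure for the initial data on the surface (\ref{con}).

\subsection{Physical Discussion}

The left side of (\ref{eom}) is quadratic in $a_i$, while the interaction is linear in the neighbours. One expects, therefore, that a neighbour growing as $e^{ht}$ drags $a_i$ along as $e^{ht/2}$, however small the coupling. Repeating this along the network suggests the law
\begin{equation}
\lim_{t\to\infty}3H_i^2=\hat\Lambda_i\equiv\max_j\frac{\Lambda_j}{4^{\,d(i,j)}} . \label{law}
\end{equation}

This counting is not a proof. A scale factor may come arbitrarily close to zero, where its velocity, and hence the force on its neighbours, need not stay bounded. Forces can also cancel or have the wrong sign, and there are unstable regimes that violate (\ref{law}). The purpose of this paper is to control all these possibilities.

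In section 2 we solve the brane model for arbitrary $N$. In section 3 we study one Friedmann universe under the action of the others. In section 4 we put the universes together and prove (\ref{law}); the precise statement is collected in section \ref{sec:result}. Section 5 contains the cosmological consequences and section 6 the conclusions.

\section{Tensionless branes with noncommuting momenta}

In this section we remove the pairing approximation and the restriction $N<D$ from the model of \cite{glm}. There a tensionless brane is a collection of independent massless particles in Euclidean space, so it is enough to consider one point of each brane. We take commuting coordinates and $B>0$.

Let each brane have its own proper time $s_i>0$. Let $Z$ be the trace per unit volume of $\exp[-\frac12\sum_is_i(p^i)^2]$, and $Z_0$ its value at $B=0$.

For each $\mu$, an orthogonal transformation of the operators $\sqrt{s_i}\,p^i_\mu$ splits the problem into free directions and Landau problems. The latter have levels $\omega_k(n+\frac12)$ with density $\omega_k/2\pi$, where $\pm{\rm i}\omega_k$ are the non-zero eigenvalues of the matrix $B\epsilon^{ij}s_j$. Thus, as for any constant field \cite{schwinger},
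\begin{equation}
\frac{Z}{Z_0}=\prod_k\left[\frac{\omega_k/2}{\sinh(\omega_k/2)}\right]^D. \label{Z}
\end{equation}

In order to find the $\omega_k$, associate with a vector $v$ the sums
\[
T_i=\sum_{j\le i}s_jv_j-\sum_{j>i}s_jv_j,\qquad i=0,\dots,N .
\]
This is a bijection onto the sequences with $T_N=-T_0$. Since $T_i-T_{i-1}=2s_iv_i$ and $T_i+T_{i-1}=2\sum_j\epsilon^{ij}s_jv_j$, the eigenvalue equation for $\omega>0$ becomes
\[
T_i=\frac{{\rm i}\omega+Bs_i}{{\rm i}\omega-Bs_i}\,T_{i-1}=e^{-2{\rm i}\arctan(Bs_i/\omega)}\,T_{i-1}.
\]

The condition $T_N=-T_0$ then gives
\begin{equation}
\sum_{i=1}^N\arctan\frac{Bs_i}{\omega_k}=\Big(k-\frac12\Big)\pi,\qquad k=1,\dots,\lfloor N/2\rfloor . \label{freq}
\end{equation}
The left side decreases from $N\pi/2$ to $0$ as a function of $\omega$, so each equation has exactly one root.

For equal proper times, $\omega_k=sB\cot[(2k-1)\pi/2N]$.\footnote{This special case is the known spectrum of the transitive tournament; see \cite{gm}, Theorem 10.5.} Using $\cot x=1/x+O(1)$ one has $\sum_k\omega_k=(sB/\pi)N\ln N+O(N)$. Moreover,
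\[
0\le\frac\omega2+\ln\frac{\omega/2}{\sinh(\omega/2)}\le\ln(1+\omega),\qquad \sum_k\ln(1+\omega_k)=O(N).
\]
Therefore, at fixed $sB$,
\begin{equation}
\ln\frac Z{Z_0}=-\frac{D\,sB}{2\pi}\,N\ln N+O(N). \label{NlogN}
\end{equation}

The exact partition function is thus not an $N$-th power, and the highest frequency grows as $2NB/\pi$. All the frequencies, however, still vanish with $B$. This changes when the universes gravitate.

\section{Friedmann universes in a noncommutative phase space}

In this section we identify the two ways in which a universe can acquire a rate. Throughout, $C$ denotes constants that may depend on the solution but not on $t$, and
\[
\|u\|_t^2=\int_t^{t+1}u^2\,dt' .
\]

\subsection{Two identities and a bound on the velocities}

From (\ref{eom}) one obtains
\begin{align}
\dot E_i&=2\dot a_i\dot F_i, \label{Edot}\\
\frac{d^2}{dt^2}\,a_i^2&=\dot a_i^2+\Lambda_ia_i^2-k_i+2\dot F_i . \label{vir}
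\end{align}
The first identity and the antisymmetry of $\kappa$ show that (\ref{con}) is preserved.

In the variables $x_i=\frac23a_i^{3/2}$ of \cite{hall}, the constraint reads
\begin{equation}
|\dot x|^2=R(x)^2\equiv{\cal M}+\sum_i\Big(\frac{\Lambda_i}3a_i^3-k_ia_i\Big)\le C(1+|x|^2). \label{R}
\end{equation}
Hence $x$ grows at most exponentially and has a limit at any finite time. A solution that is not immortal must therefore end in a crunch, with some $a_i\to0$ in finite time. For an immortal solution all $\lambda_i<\infty$.

Let the solution be immortal and $t\ge1$. Take a smooth function $\chi\ge0$ of fixed shape, equal to one on $[t,t+1]$ and supported in $(t-1,t+2)$. Multiplying (\ref{vir}) by $\chi$ and integrating by parts, as in the usual proof of Caccioppoli's inequality, we get
\[
\int\chi\,\dot a_i^2=\int\big[(\ddot\chi-\Lambda_i\chi)a_i^2+k_i\chi+2\dot\chi F_i\big].
\]
Thus
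\begin{equation}
\|\dot a_i\|_t^2\le C\sup_{[t-1,t+2]}\big(1+a_i^2+|F_i|\big). \label{cacc}
\end{equation}

This bound needs no lower limit on the scale factors, so it controls the forces even when some universe comes close to a crunch.

In the next two subsections we drop the index $i$.

\subsection{Free universes}\label{sec:free}

\emph{Suppose that $\lambda>0$ and that $E=O(e^{3\sigma t})$ for some $\sigma<\lambda$. Then $\Lambda=3\lambda^2$ and the universe has rate $\lambda$.}

Indeed, increasing $\sigma$ if necessary, we may assume $0<\sigma<\lambda$ and $3\sigma^2\neq\Lambda$. The function $y=ae^{-\sigma t}$ is unbounded, and whenever $y\ge1$
\begin{equation}
\Big|H^2-\frac\Lambda3\Big|=\Big|\frac E{a^3}-\frac k{a^2}\Big|\le\frac C{y^2}. \label{Hy}
\end{equation}

At the first time that $y$ reaches a large value $K$ we have $\dot y\ge0$, that is, $H\ge\sigma$. Letting $K\to\infty$ in (\ref{Hy}) shows that $h=\sqrt{\Lambda/3}$ is real and $h>\sigma$.

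Fix $\sigma'\in(\sigma,h)$, and take $K$ so large that $y\ge K$ implies $|H|>\sigma'$. When $y$ first reaches $K$ we have $H>\sigma'$. As long as $y\ge K$, $H$ cannot change sign, so $y$ keeps increasing, at least as $e^{(\sigma'-\sigma)t}$. Now (\ref{Hy}) gives $H=h+O(e^{-2(\sigma'-\sigma)t})$, and in particular $h=\lambda$.

\subsection{Locked universes}\label{sec:lock}

\emph{Let $\gamma>0$, $b\ne0$ and $\nu=3\gamma^2-\Lambda\ne0$. Suppose that $\lambda\le\gamma$ and that, for some $\delta>0$,
\begin{equation}
\big\|\dot F-2\gamma b\,e^{2\gamma t}\big\|_t=O(e^{(2\gamma-\delta)t}). \label{force}
\end{equation}
Then the universe has rate $\gamma$, and its amplitude satisfies}
\begin{equation}
\nu A^2=4\gamma b . \label{amp}
\end{equation}

In order to prove this we take $\delta<\gamma$ and put $\alpha=ae^{-\gamma t}$ and $f=4\gamma b$. Equation (\ref{eom}) becomes
\begin{equation}
2\alpha\ddot\alpha+\dot\alpha^2+6\gamma\alpha\dot\alpha+\nu\alpha^2-f=\eta,\qquad \|\eta\|_t=O(e^{-\delta t}), \label{al}
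\end{equation}
where $\eta=(2\dot F-k)e^{-2\gamma t}-f$.

By (\ref{force}), $F=O(e^{2\gamma t})$. Together with $\lambda\le\gamma$ and (\ref{cacc}), this shows that $\alpha$ and $\|\dot\alpha\|_t$ are $O(e^{\varepsilon t})$ for every $\varepsilon>0$. By the Schwarz inequality, $\eta\alpha$ and $\eta\dot\alpha$ are then integrable on $[0,\infty)$. We continue in four steps.

\medskip
a) \emph{$\alpha$ is bounded.} Consider
\[
Q=\alpha^3\Big(H^2-\frac\Lambda3\Big)-f\alpha,\qquad H=\gamma+\frac{\dot\alpha}{\alpha}.
\]
From (\ref{al}),
\[
\dot Q=-3\gamma Q-2\gamma f\alpha+\eta(\dot\alpha+\gamma\alpha).
\]
Hence $|Q(t)|\le C(1+\alpha^*(t))$, where $\alpha^*(t)$ is the maximum of $\alpha$ on $[0,t]$.

If $\alpha$ were unbounded, for every $K\ge1$ there would be times $t>0$ with $\alpha=\alpha^*\ge K$. At any such time $H\ge\gamma$ and $|H^2-\Lambda/3|\le C/K^2$. For $\nu>0$ this is impossible when $K$ is large.

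For $\nu<0$ and large $K$ it gives $H\ge\gamma'$, with a fixed $\gamma'>\gamma$. Then $\dot\alpha>0$, so the equality $\alpha=\alpha^*$ persists, and $H\ge\gamma'$ at all later times. This contradicts $\lambda\le\gamma$.

\medskip
b) \emph{$\alpha$ converges.} The energy
\[
{\cal E}=\alpha\dot\alpha^2+V(\alpha),\qquad V(\alpha)=\frac\nu3\alpha^3-f\alpha,
\]
is now bounded below, and it obeys $\dot{\cal E}=-6\gamma\alpha\dot\alpha^2+\eta\dot\alpha$. Therefore $\int^\infty\alpha\dot\alpha^2\,dt<\infty$, and ${\cal E}$ has a limit ${\cal E}_\infty$.

The derivative of $\alpha^{3/2}$ is thus square integrable, so the oscillation of $\alpha$ on $[t,t+1]$ tends to zero. Averaging ${\cal E}$ over this interval gives $V(\alpha(t))\to{\cal E}_\infty$. The limit points of $\alpha$ form an interval on which the cubic $V$ is constant, and so they reduce to one point $A\ge0$. It follows that
\begin{equation}
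\alpha\to A,\qquad \alpha\dot\alpha^2={\cal E}-V\to0,\qquad \alpha\dot\alpha\to0 . \label{lim}
\end{equation}

\medskip
c) \emph{The limit is not zero.} Put $w=\dot\alpha$ and $\tilde\eta=\eta-6\gamma\alpha w-\nu\alpha^2$. For any smooth function $\varphi$, (\ref{al}) gives
\begin{equation}
2\frac d{dt}\big[\alpha\varphi(w)\big]=2w\varphi(w)+(f-w^2+\tilde\eta)\,\varphi'(w). \label{mult}
\end{equation}
Suppose that $A=0$. Then $\|\tilde\eta\|_t\to0$.

If $f>0$ we choose $\varphi=w$, so that the right side is $w^2+f+\tilde\eta$. Its integral over $[t,t+1]$ is at least $f-o(1)$, while the integral of the left side tends to zero by (\ref{lim}). This is a contradiction.

If $f=-q^2$ with $q>0$, we choose $\varphi=(w^2+q^2)\arctan(w/q)$. Since $|\varphi'|\le\pi|w|+q$, the right side is
\[
-q(w^2+q^2)+\tilde\eta\varphi'\le-\frac{q^3}2+C\tilde\eta^2 .
\]
Again $\alpha\varphi(w)\to0$ by (\ref{lim}), and integration over $[t,t+1]$ gives a contradiction.

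\medskip
d) \emph{The convergence is exponential.} Since $A>0$, (\ref{lim}) gives $w\to0$. Integrating (\ref{mult}) with $\varphi=w$ over $[t,t+1]$ now yields $\nu A^2=f$, which is (\ref{amp}).

The vector $Y=(\alpha-A,\dot\alpha)$ tends to zero and satisfies $\dot Y={\sf L}Y+O(|Y|^2+|\eta|)$. The eigenvalues of the constant matrix ${\sf L}$ are the roots of
\begin{equation}
\zeta^2+3\gamma\zeta+\nu=0, \label{char}
\end{equation}
and neither lies on the imaginary axis. The bounded Green function of ${\sf L}$ is therefore $O(e^{-2\sigma|t|})$ for some $\sigma\in(0,\delta)$, and for $t\ge T$
\[
|Y(t)|\le C_Te^{-\sigma t}+\varepsilon_T\int_T^\infty e^{-2\sigma|t-t'|}\,|Y(t')|\,dt',
\]
with $\varepsilon_T\to0$ as $T\to\infty$.

For large $T$ the integral operator is a contraction, both in the supremum norm and in the supremum norm with weight $e^{\sigma t}$. Iterating the inequality gives $Y=O(e^{-\sigma t})$. Thus $H=\gamma+O(e^{-\sigma t})$, and the proof is complete.

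\section{Interactions on an arbitrary network}

In this section we apply the previous results to the universes one after another, from the fastest to the slowest.

\subsection{Conditions on the parameters}

We exclude two kinds of coincidence. Firstly, we assume that the cosmological constants are \emph{non-resonant},
\begin{equation}
\Lambda_i\ne4^{-n}\Lambda_j\qquad\mbox{for } i\ne j,\quad\Lambda_j>0,\quad n=0,1,2,\dots \label{res}
\end{equation}
This places no restriction on those that are zero or negative. Writing $h_m=\sqrt{\Lambda_m/3}$ for $\Lambda_m>0$, it ensures that the number $2^{-n}h_m$ determines both $m$ and $n$.

Secondly, the leading forces on a universe should not cancel. Let us call a \emph{cascade} a sequence of disjoint non-empty sets of universes ${\cal L}_0=\{m\},{\cal L}_1,\dots,{\cal L}_n$, with $\Lambda_m>0$, for which the recursion
\begin{equation}
c_m=1,\qquad(3\gamma_i^2-\Lambda_i)\,c_i^2=4\gamma_i\sum_{j\in{\cal L}_{l-1}}\kappa_{ij}c_j\qquad(i\in{\cal L}_l,\ \ \gamma_i=2^{-l}h_m) \label{rec}
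\end{equation}
has a solution with all $c_i>0$. We say that $\kappa$ is \emph{non-degenerate} if
\begin{equation}
\sum_{j\in{\cal L}_n}\kappa_{ij}c_j\ne0 \label{nd}
\end{equation}
for every cascade and every universe $i$ outside it that has a neighbour in ${\cal L}_n$ and none in the earlier levels.

This holds automatically on a complete network, where only $n=0$ has to be checked. It also holds on a tree, because a cascade is connected and the sum has just one non-zero term.

On any other network it holds for almost all values of the couplings. Indeed, the $c_j$ depend only on couplings inside the cascade. When these are fixed, (\ref{nd}) fails on a hyperplane in the remaining ones, and there are finitely many choices of the sets ${\cal L}_l$ and of $i$.

Both conditions are assumed from now on.

\subsection{The inflating solutions}\label{sec:all}

Let us consider an inflating solution. We construct a growing set ${\cal S}$ of universes, initially empty, with the following properties. Each $j\in{\cal S}$ has a rate $\gamma_j=2^{-n}h_m$ with $m\in{\cal S}$. The members with the same $m$ form a cascade, and their amplitudes are
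\begin{equation}
A_j=c_jA_m^{2^{-n}} . \label{Ac}
\end{equation}
Finally, $\gamma_j\ge\lambda_l$ for all $j\in{\cal S}$ and $l\notin{\cal S}$.

Suppose that ${\cal S}$ is not yet the whole network, and put
\[
\rho=\max_{l\notin{\cal S}}\lambda_l,\qquad g=\frac12\max\{\gamma_j:\ j\in{\cal S}\mbox{ has a neighbour outside }{\cal S}\},\qquad r=\max(\rho,g),
\]
with $g=0$ if ${\cal S}$ is empty. We have $r>0$: at the first step because the solution inflates, and afterwards because the network is connected.

For $l\notin{\cal S}$, both $a_l^2$ and $F_l$ are $O(e^{2(r+\varepsilon)t})$ for every $\varepsilon>0$. Therefore (\ref{cacc}) and the definition of $F_l$ give
\begin{equation}
\|\dot a_l\|_t=O(e^{(r+\varepsilon)t}),\qquad\|\dot F_l\|_t=O(e^{(\max(r,2g)+\varepsilon)t})\qquad(l\notin{\cal S}). \label{out}
\end{equation}
There are two cases.

\medskip
a) $\rho>g$. Choose $i\notin{\cal S}$ with $\lambda_i=\rho$. Integrating (\ref{Edot}) and using (\ref{out}),
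\[
E_i=O\big(e^{(\rho+\max(\rho,2g)+2\varepsilon)t}\big).
\]
For small $\varepsilon$ the exponent is less than $3\rho$. By section \ref{sec:free}, $i$ has rate $\rho=h_i$. It starts a new cascade, and we call it \emph{free}.

\medskip
b) $\rho\le g$. Write $2g=2^{-n}h_m$. The members of ${\cal S}$ with this rate form the level ${\cal L}_n$ of the cascade of $m$. Choose $i\notin{\cal S}$ with a neighbour in ${\cal L}_n$. By the definition of $g$ it has none in the earlier levels.

The other neighbours of $i$ in ${\cal S}$ have rates below $2g$, and those outside ${\cal S}$ obey (\ref{out}) with $r=g$. Hence (\ref{force}) holds with $\gamma=g$ and
\[
b=A_m^{2^{-n}}\sum_{j\in{\cal L}_n}\kappa_{ij}c_j .
\]
Here $b\ne0$ by (\ref{nd}), and $\nu=4^{-n-1}\Lambda_m-\Lambda_i\ne0$ by (\ref{res}).

By section \ref{sec:lock}, $i$ has rate $g$, and (\ref{amp}) gives (\ref{rec}) and (\ref{Ac}) for $i$. We place it in ${\cal L}_{n+1}$ and call it \emph{locked}. No member of ${\cal S}$ has a rate below $\lambda_i=g$, so the other equations (\ref{rec}) are unchanged.

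\medskip
In both cases the new rate is $r\ge\rho$, and ${\cal S}\cup\{i\}$ has the required properties.

After $N$ steps, \emph{every universe has a positive rate}. A free universe has $3\gamma_i^2=\Lambda_i$ and $\max_{j\sim i}\gamma_j<2\gamma_i$. A locked universe has $\max_{j\sim i}\gamma_j=2\gamma_i$, and we call the neighbours that attain this maximum its \emph{parents}.

The list of rates will be called the \emph{pattern} of the solution. It determines the $c_i$, and only finitely many patterns are possible.

\subsection{Stability and the typical solution}\label{sec:stab}

Let us fix a pattern and turn it into a fixed point. For $\gamma_i=2^{-n}h_m$ define $u_i=a_i/a_m^{2^{-n}}$, so that $u_i\equiv1$ for a free universe. Define also $v_i=a_i^{-2}$ and, for each ordered pair of neighbours with $\gamma_j<2\gamma_i$, $z_{ij}=a_j/a_i^2$. Then (\ref{eom}) implies the closed system
\begin{align}
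\dot H_i&=\frac12\big(\Lambda_i-3H_i^2-k_iv_i\big)+\frac1{u_i^2}\sum_{j\ {\rm parent}}\kappa_{ij}H_ju_j+\sum_{{\rm other}\ j\sim i}\kappa_{ij}H_jz_{ij},\nonumber\\
\dot u_i&=(H_i-2^{-n}H_m)\,u_i,\qquad\dot z_{ij}=(H_j-2H_i)\,z_{ij},\qquad\dot v_i=-2H_iv_i . \label{ext}
\end{align}

We regard the $H_i$, $z_{ij}$, $v_i$ and the $u_i$ of the locked universes as independent variables. By (\ref{rec}), the point
\[
P:\qquad H_i=\gamma_i,\quad u_i=c_i,\quad z_{ij}=v_i=0
\]
is a fixed point. Every solution with the given pattern converges to it.

The linearization at $P$ is block triangular if the variables are ordered as follows. First come the $z_{ij}$ and $v_i$, with the negative eigenvalues $\gamma_j-2\gamma_i$ and $-2\gamma_i$. Next come the $H_i$ of the free universes, with eigenvalues $-3\gamma_i$. Last come the pairs $(\delta H_i,\delta u_i/c_i)$ of the locked universes, in order of decreasing rate, with blocks
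\begin{equation}
\begin{pmatrix}-3\gamma_i&-\nu_i\\1&0\end{pmatrix},\qquad\nu_i=3\gamma_i^2-\Lambda_i . \label{block}
\end{equation}

The characteristic equation of (\ref{block}) is (\ref{char}). Thus $P$ is hyperbolic, and it is an attractor exactly when $\nu_i>0$ for every locked universe.

\medskip
a) \emph{A pattern with some $\nu_i<0$ occurs only on a set of measure zero.} This requires an argument, because the physical states fill only a submanifold of the space of (\ref{ext}).

The direction of the $H_i$ axis is not in the stable subspace at $P$. Indeed, the linear solution starting in that direction vanishes in all the earlier blocks. In the block of $i$ it grows, since (\ref{block}) is a saddle and $(1,0)$ is not an eigenvector.

Let $m$ be the fastest universe. Let ${\cal O}$ be the open set of physical states whose image lies in a small neighbourhood of $P$ and for which $a_i<\varepsilon a_m$. On ${\cal O}$ the constraint determines $H_m>0$, so the scale factors and the $H_j$ with $j\ne m$ are coordinates.

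Take two points of ${\cal O}$ that differ only in the coordinate $H_i$. Their images differ only in $H_i$ and $H_m$, and (\ref{con}) gives $|\Delta H_m|\le C\varepsilon^3|\Delta H_i|$. The chord joining the images is thus almost parallel to the $H_i$ axis.

By the stable manifold theorem \cite{hartman}, the orbits converging to a hyperbolic fixed point end up on a local $C^1$ manifold tangent to the stable subspace. Chords of this manifold near $P$ are almost parallel to that subspace. If $\varepsilon$ and the neighbourhood are small, each coordinate line of $H_i$ in ${\cal O}$ therefore meets it at most once. By Fubini's theorem the points of ${\cal O}$ lying on it form a null set.

Every solution with the given pattern belongs to this null set at some integer time. Since the time evolution is a local diffeomorphism, the initial data of these solutions also form a null set.

\medskip
b) \emph{There is at most one stable pattern.} If all the locked universes have $\nu_i>0$, the numbers $X_i=3\gamma_i^2$ satisfy
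\begin{equation}
X_i=\max\Big(\Lambda_i,\ \frac14\max_{j\sim i}X_j\Big). \label{bell}
\end{equation}
The right side is a contraction in the maximum norm, so the solution is unique.

The numbers $\hat\Lambda_i$ of (\ref{law}) solve (\ref{bell}). Indeed, only the positive $\Lambda_l$ matter in (\ref{law}), and $d(i,l)=1+\min_{j\sim i}d(j,l)$ for $l\ne i$. Therefore $X_i=\hat\Lambda_i$. Together with a), this proves (\ref{law}) for almost every inflating solution.

\medskip
c) \emph{Existence.} Suppose that some $\Lambda_j>0$, and put $\gamma_i=(\hat\Lambda_i/3)^{1/2}$. By (\ref{res}) the two entries in (\ref{bell}) are never equal. Each universe is thus either free or locked with $\nu_i>0$.

We say that $\kappa$ is \emph{compatible} if (\ref{rec}) has a positive solution for these rates, that is, if
\begin{equation}
\sum_{j\ {\rm parent\ of}\ i}\kappa_{ij}c_j>0 \label{comp}
\end{equation}
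successively for all the locked universes. This is the case, for example, if $\kappa_{ij}>0$ whenever $j$ is a parent of $i$. If $\kappa$ is not compatible, no solution has the stable pattern, and by a) the inflating solutions form a null set.

If $\kappa$ is compatible, $P$ exists and is an attractor. Take the initial data $a_i=c_ie^{\gamma_i\tau}$ and $H_i=\gamma_i$, except that $H_m>0$ for the fastest universe is fixed by (\ref{con}). As $\tau\to\infty$ the constraint gives $H_m\to\gamma_m$, and all the $z_{ij}$ and $v_i$ tend to zero.

For large $\tau$ these data, and all the physical data near them, lie in the basin of $P$. The corresponding solutions have bounded $H_i$, so they are immortal, and they obey (\ref{law}).

\subsection{Solutions that do not inflate}\label{sec:non}

Let us now suppose that all $\Lambda_i>0$ and all $k_i\le0$. We show that the immortal solutions that do not inflate form a null set.

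Put $W=\sum_ia_i^2$ and $q_j=\sum_i\kappa_{ij}$. Summing (\ref{vir}),
\[
\ddot W=\sum_j\big[(\dot a_j+q_j)^2+\Lambda_ja_j^2-k_j-q_j^2\big]\ge\Lambda_{\min}W-C .
\]
If $W$ is unbounded, at some time $W>C/\Lambda_{\min}$ and $\dot W\ge0$. From then on $W$ grows exponentially, and the solution inflates.

If $W$ is bounded, so is $F_i$. By (\ref{vir}), the derivative of $2a_i\dot a_i-2F_i$ is at least $\dot a_i^2+\Lambda_ia_i^2$. This function cannot tend to infinity, because $a_i^2$ is bounded. Hence $a_i$ and $\dot a_i$ are square integrable, and $a_i\to0$ for every $i$.

In the variables $(x,\dot x)$ the flow has zero divergence, since $\kappa_{ii}=0$. On the surface (\ref{R}) it therefore preserves the Liouville measure $R^{N-2}d^Nx\,d\Omega$, where $d\Omega$ refers to the direction of $\dot x$. The region in which all $a_i<\varepsilon$ has a measure $\mu_\varepsilon$ that tends to zero with $\varepsilon$.

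The initial data whose orbits stay in this region for all $t\ge n$ have measure at most $\mu_\varepsilon$, and these sets increase with $n$. Letting $n\to\infty$ and then $\varepsilon\to0$ proves the claim.

\subsection{The result}\label{sec:result}

We have proved the following.

\medskip
{\itshape
Consider the system (\ref{eom}), (\ref{con}) on a connected network of $N\ge2$ universes, with arbitrary $k_i$ and ${\cal M}$, non-resonant $\Lambda_i$ and non-degenerate $\kappa$.

{\rm a)} In every inflating solution every universe has a positive rate, and the rates of two neighbours differ at most by a factor $2$. Such solutions require some $\Lambda_j>0$.

{\rm b)} Almost every inflating solution satisfies $3H_i^2\to\max_j4^{-d(i,j)}\Lambda_j$ for all $i$, with exponential convergence.

{\rm c)} Let some $\Lambda_j>0$. If $\kappa$ is compatible, the solutions obeying this law include a non-empty open set of initial data. If not, the inflating solutions have measure zero.

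{\rm d)} If all $\Lambda_i>0$ and all $k_i\le0$, almost every solution either ends in a crunch in finite time or obeys this law.
}

\section{Cosmological implications}

The first consequence concerns the size of the effect. The numbers $\hat\Lambda_i$ depend on which universes are linked, but not on the strength of the links. The limits $\kappa\to0$ and $t\to\infty$ therefore do not commute.

The strength appears in the amplitudes. If all the couplings are multiplied by $\varepsilon\in(0,1)$, (\ref{rec}) shows that $c_i$ at level $n$ is multiplied by $\varepsilon^{1-2^{-n}}$. Non-degeneracy and compatibility are unaffected. For a given $A_m$, the asymptotic curve of $a_i$ is only delayed, by less than $\gamma_i^{-1}\ln(1/\varepsilon)$.

For the coupling (\ref{glm}) the network is complete, and (\ref{law}) becomes
\begin{equation}
3H_i^2\to\max\Big(\Lambda_i,\ \frac{\Lambda_{\max}}4\Big), \label{quarter}
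\end{equation}
for every $N$ and every $B>0$. Compatibility means here that each universe with $\Lambda_i<\Lambda_{\max}/4$ carries a larger label than the one with $\Lambda_{\max}$.

Thus, in almost every inflating solution, an observer who measures an asymptotic Hubble rate $H$ learns that no universe has a cosmological constant above $12H^2$.

For $N=2$, (\ref{quarter}) gives the final rate of the induced inflation found in \cite{fgmg}. For $\kappa=0.1$ those authors report a Hubble parameter rising to about $0.31$, while that of the driving universe stays near $0.577$. The limit given by (\ref{quarter}) is $0.289$.

The second consequence concerns the pulsation. Integrating (\ref{vir}) over a period shows that, in a periodic solution, a universe with $\Lambda_i\ge0$ and $k_i\le0$ must be static. The undamped pulsation of \cite{glm} is thus impossible for such a universe.

What remains is the normal mode (\ref{block}). When $\Lambda_i<\hat\Lambda_i/4$ its eigenvalues are $-\frac32\gamma_i\pm{\rm i}\Omega_i$, with
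\begin{equation}
\Omega_i=\sqrt{\frac{\hat\Lambda_i}4-\Lambda_i}\, . \label{Om}
\end{equation}

For $\Lambda_i=0$ this is $\Omega_i=\frac{\sqrt3}2\gamma_i$. If the acceleration of our universe had this origin, the frequency would be of order $10^{-18}\,{\rm s}^{-1}$ whatever the value of $B$, against the $10^{-63}\,{\rm s}^{-1}$ estimated for branes in \cite{glm}. The mode is damped on the same time scale.

Finally, let us consider a chain of universes $n=0,1,\dots,N-1$, with $\kappa_{n,n-1}>0$, $\Lambda_0>0$ and $\Lambda_n\le0$ for $n\ge1$. All our conditions hold automatically, and
\begin{equation}
3H_n^2\to4^{-n}\Lambda_0 .
\end{equation}

The negative cosmological constants drop out, however large they are, although such universes would recollapse in isolation. A ratio of $10^{-120}$ is reached after $200$ links, on an open set of initial data and without tuning the couplings. We do not present this as a solution of the cosmological constant problem, since the result says nothing about the preceding history or about inhomogeneities.

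\section{Conclusions}

We have extended the interaction of \cite{glm}, in its brane form and in the gravitational form of \cite{fgmg}, to any number of universes and to all orders in the coupling. The results are the following:

\begin{itemize}
\item The partition function of $N$ tensionless branes is given by (\ref{Z}) and (\ref{freq}). Its logarithm behaves as $-N\ln N$, so it is not that of an Einstein solid.

\item For generic parameters, if one Friedmann universe inflates and none crunches, all of them inflate. The rates of neighbours differ at most by a factor $2$.

\item In almost every inflating solution the effective cosmological constants are $\max_j4^{-d(i,j)}\Lambda_j$. These solutions have positive measure exactly when (\ref{comp}) holds.

\item The pulsation is damped and has the frequency (\ref{Om}), which is independent of the noncommutativity parameter.
\end{itemize}

The gravitational results are classical and asymptotic, and they concern homogeneous universes with a common lapse. The factor $4$ is tied to the bracket (\ref{bracket}), and we make no claim for the bracket of \cite{hall,bico}. Radiation, resonant or degenerate parameters, and the non-inflating solutions outside the case of section \ref{sec:non} are not covered by our proofs.

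\end{document}
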